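\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbf Z}
\def\N{\mathbf N}
\def\0{\bar 0}
\def\1{\bar 1}
\def\eps{\varepsilon}
\def\p{\mathfrak p}
\def\g{\mathfrak g}
\def\RR{\mathcal R}
\def\FF{\mathcal F}
\def\Sym{\mathrm{Sym}}
\def\prf{\noindent{\it Proof.\ }}
\def\ctd{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Shestakov--Zelmanov theorem on simple unital Jordan superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shestakov and Zelmanov showed that in characteristic zero every simple unital Jordan superalgebra outside a certain proper variety is one of the known ones. We give a short proof, based on an identity of Cayley--Hamilton type and on local finiteness.
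\end{abstract}

\section{Introduction}

The ground field $F$ has characteristic zero everywhere below.

A {\em Jordan algebra} is a commutative algebra with the identity $(x^2y)x=x^2(yx)$. A {\em Jordan superalgebra} is a $\Z/2\Z$-graded algebra $J=J_{\0}+J_{\1}$ whose Grassmann envelope is a Jordan algebra.

The basic examples come from an associative superalgebra $A$. The product $a\circ b=\frac12(ab+(-1)^{\bar a\bar b}ba)$, where the bar denotes parity, turns $A$ into a Jordan superalgebra $A^{(+)}$. If $*$ is a superinvolution of $A$, its fixed elements form a subsuperalgebra $H(A,*)$ of $A^{(+)}$, called {\em hermitian}. Subsuperalgebras of the $A^{(+)}$ are called {\em special}, and their homomorphic images {\em $i$-special}. The 27-dimensional Albert algebra and the 10-dimensional Kac superalgebra $K_{10}$ are simple and not $i$-special. The other examples named below are described in \cite{SZ}.

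Simple Jordan algebras of arbitrary dimension were classified by E.\,Zelmanov \cite{Zel83}. Finite dimensional simple Jordan superalgebras over an algebraically closed field were classified by V.\,Kac \cite{Kac} and I.\,Kantor \cite{Kantor}. N.\,Cantarini and V.\,Kac \cite{CanKac} settled the linearly compact case and made a general conjecture. In the version of \cite{SZ}, it predicts four types of simple Jordan superalgebras with nonzero odd part:
\begin{itemize}
\item[I)] $H(A,*)$, where $A$ is $*$-simple and $A_{\0}$ is not commutative;
\item[II)] superalgebras of superforms, $k_3$, $D_t$ and $K_{10}$, over extensions of $F$;
\item[III)] Kantor doubles, possibly twisted;
\item[IV)] Cheng--Kac superalgebras, possibly twisted.
\end{itemize}
As is customary for the Albert algebra, we count the forms of a superalgebra together with it. A {\em form} of $J'$ is a superalgebra that becomes isomorphic to $J'$ when its centre is extended to the algebraic closure. Over a field that is not algebraically closed $K_{10}$ may have nontrivial forms \cite{CDE}.

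Let $X$ be the nonzero $T$-ideal of the free Jordan algebra constructed in \cite{Zel86}, and let $Var$ be the variety that it defines. I.\,Shestakov and E.\,Zelmanov \cite{SZ} proved the conjecture for unital superalgebras outside $Var$. Our purpose is to give a new proof of their theorem.

\medskip
\noindent{\bf Main Theorem.} {\em Let $J$ be a simple unital Jordan superalgebra over a field of characteristic zero, and suppose that $J\notin Var$. Then $J$ is a form of the Albert algebra, or a form of $K_{10}$, or $J\cong H(A,*)$ for a unital $*$-simple associative superalgebra $A$. If $J_{\1}\neq(0)$, then $J$ is of type {\rm I} or {\rm II}.}
\medskip

The work lies in the case where $J$ is not $i$-special. Here the proof in \cite{SZ} determines the semisimple part and the radical of $J_{\0}$ and then goes through the possible cases. It relies on the theory of absolute zero divisors, on coordinatization and splitting theorems, and on the classification results of \cite{RZ,ShZ}. We replace this analysis by one statement, whose proof uses no idempotents, radicals or cases.

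\medskip
\noindent{\bf Main Proposition.} {\em Let $J$ be a simple unital Jordan superalgebra with centre $F$. If $J\notin Var$ and $J$ is not $i$-special, then $J$ is locally finite dimensional.}
\medskip

In Section 3 we show that $J$ satisfies an identity of Cayley--Hamilton type. In an associated graded superalgebra such an identity becomes the identity $x^n=0$, which implies solvability. Section 4 improves solvability to nilpotency, and Section 5 deduces local finiteness by counting lengths. The Main Theorem then follows from the finite dimensional classification.

Apart from textbook material, we quote the finite dimensional classification, the two properties of $X$ that are also used in \cite{SZ}, and Zelmanov's theorem of 1989 that Jordan nil algebras of bounded index are solvable. The last is a deep theorem on ordinary algebras, and it is our only substantial input that is not used in \cite{SZ}. All three are stated in Section 2. We do not reprove the auxiliary result of \cite{SZ} on primitive superalgebras of finite multiplicative length.

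Several ideas are borrowed. Absorbers of inner ideals, and the evaluation of $s$-identities on principal inner ideals, go back to \cite{Zel79,Zel83}. They are combined with finite multiplicative length in \cite[Section 3]{SZ} to bound spectra, and our Section 3 is a polynomial version of that argument. The passage from local finiteness to the Kac list follows the proof of \cite[Theorem 1]{ShZ}. Lemma \ref{herm} is the usual argument with hermitian ideals \cite{Zel83,McZ}. To our knowledge, Proposition \ref{CH} and the results of Sections 4 and 5 are new.

\section{Definitions and notation}

Subspaces, subalgebras and ideals of superalgebras are $\Z/2\Z$-graded unless we say otherwise. A multilinear identity of Jordan algebras holds for homogeneous elements of a Jordan superalgebra once the usual signs are inserted. We print such identities without the signs.

Let $B$ be a Jordan superalgebra. For a $T$-ideal $Y$ of the free Jordan algebra, $Y(B)$ is the ideal spanned by the values of the multilinear elements of $Y$ at homogeneous elements of $B$. Thus $B\in Var$ means that $X(B)=(0)$. If $S$ is the $T$-ideal of all identities of special Jordan algebras (the $s$-identities), then $B$ is $i$-special if and only if $S(B)=(0)$. We write $s_n(y_1,\ldots,y_n)$ for the complete linearization of $x^n$, and put $s_0=1$.

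Operators act on the right. We denote by $R(a)$ the operator $x\mapsto xa$, by $R\la B\ra$ the algebra generated by these operators, and by $R(V)^k$ the span of the products $R(v_1)\cdots R(v_k)$ with $v_i\in V$. Further,
$$
\{a,b,c\}=(ab)c+a(bc)-(ac)b,\qquad U(b)=2R(b)^2-R(b^2)\quad(b\in B_{\0}).
$$
A subspace $K$ is an {\em inner ideal} if $\{K,B,K\}\subseteq K$. For example, $BU(b)$ is an inner ideal. If $B$ is unital, every inner ideal is a subalgebra. We call $B$ {\em solvable} if the series $B\supseteq B^2\supseteq (B^2)^2\supseteq\cdots$ reaches $(0)$.

The Jordan identity can be written as
\begin{align*}
R((ab)c)={}&R(a)R(bc)+R(b)R(ac)+R(c)R(ab)\\
&-R(a)R(c)R(b)-R(b)R(c)R(a).
\end{align*}
It shows that $P^3=P^2P$ is an ideal whenever $P$ is. By induction it also gives the following fact.

\begin{lem}\label{short}
Let $w$ be a product of homogeneous elements $c_1,\ldots,c_m$. Then $R(w)$ is a linear combination of products of operators $R(c_i)$ and $R(c_ic_j)$, with every index used exactly once in each product.
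\end{lem}

We need two properties of Zelmanov's ideal $X$ \cite{Zel86}. We take them as they are recorded in \cite{SZ}, at the beginning of Section 4 and in the proof of the Main Theorem there. Our proof applies to any $T$-ideal with these properties.
\begin{itemize}
\item[(X1)] There is an integer $d\geq1$ such that, in every Jordan algebra $B$, a product of operators $R(x)$ with $x\in X(B)$ is a linear combination of such products with at most $d$ factors.
\item[(X2)] The image of $X$ in the free special Jordan algebra lies in a {\em hermitian} $T$-ideal $T$. This means that $t_1\cdots t_k+t_k\cdots t_1\in T$ for all $k\geq1$ and all $t_i\in T$, the products being associative.
\end{itemize}
The number $d$ is fixed from now on. Applied to the free algebra, both properties amount to multilinear identities. Hence they pass to superalgebras and to extensions of the ground field.

Call a unital Jordan superalgebra $B$ {\em full} if $1\in X(B)$. A simple unital superalgebra outside $Var$ is full. If $B$ is full, then $X(B)=B$, and (X1) gives
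\begin{equation}\label{len}
R\la B\ra=R(B)^d.
\end{equation}
The following observation will be used repeatedly: {\em if $B$ is full and there is a unital homomorphism $B\to B'$, then $B'$ is full.}

The two remaining results that we quote are these.

\begin{thm}[\cite{Zel89}]\label{solv}
Over a field of characteristic zero, a Jordan algebra with the identity $x^n=0$ is solvable.
\end{thm}

Applying this to the Grassmann envelope, we see that a Jordan superalgebra with the identity $s_n=0$ is solvable.

\begin{thm}[\cite{Kac,Kantor}; \cite{Sh93,MShZ} for $i$-speciality]\label{kac}
Let $F$ be algebraically closed. A finite dimensional simple Jordan superalgebra over $F$ is a hermitian superalgebra, a superalgebra of a superform, $k_3$, $D_t$, the Kantor double of a Grassmann algebra, $K_{10}$, or the Albert algebra. All of them except the last two are $i$-special.
\end{thm}

The {\em centre} of a unital Jordan superalgebra $J$ is the set $Z$ of all $z\in J_{\0}$ such that $z(ab)=(za)b$ for all $a,b\in J$. The next lemma is standard.

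\begin{lem}\label{dense}
If $J$ is simple and unital, then $Z$ is a field and $R\la J\ra$ is dense in $\mathrm{End}_Z(J)$. The superalgebra $J\otimes_Z\overline Z$, where $\overline Z$ is the algebraic closure, is simple with centre $\overline Z$.
\end{lem}

\prf
Regard $J$ as an ungraded $R\la J\ra$-module. It is generated by $1$, so it has a maximal submodule $N$. If $\sigma$ is the parity automorphism, then $N\cap N^\sigma$ is a proper graded ideal, hence zero. So the module is semisimple.

Its endomorphism ring is graded, and consists of the maps $a\mapsto za$ such that $z(ab)=(za)b$ identically. A nonzero homogeneous endomorphism is bijective, since $J$ is simple. An odd one has square zero, since $z^2=0$ for odd $z$. Hence the endomorphism ring is the field $Z$, the module is irreducible, and the Jacobson density theorem applies. Density is preserved by extension of scalars, which gives the last assertion.
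\ctd

\section{An identity of Cayley--Hamilton type}

Put $S_0(B)=B$ and $S_{j+1}(B)=S(S_j(B))$. The space $S_j(B)$ is spanned by the values on $B$ of a fixed set of multilinear polynomials, obtained by substituting $s$-identities into one another.

\begin{lem}\label{abs}
If $K$ is an inner ideal of a unital Jordan superalgebra $B$, then $S_j(K)R(B)^j\subseteq K$ for all $j$.
\end{lem}

\prf
Consider the absorber $Ab(K)=\{z\in K\mid zB\subseteq K\}$. For $z,w\in K$ the operator $R(z)R(w)+R(w)R(z)-R(zw)$ sends $a\in B$ to $\{z,a,w\}\in K$. Hence $z\mapsto 2R(z)$ induces a homomorphism $K\to \mathrm{End}(B/K)^{(+)}$ with kernel $Ab(K)$. Therefore $S(K)\subseteq Ab(K)$. The identity
$$
\{z,a,w\}c=\{zc,a,w\}+\{z,a,wc\}-\{z,ac,w\}
$$
shows that $Ab(K)$ is again an inner ideal. By induction on $j$,
$$
S_{j+1}(K)R(B)^{j+1}\subseteq S_j(Ab(K))R(B)^{j}R(B)\subseteq Ab(K)B\subseteq K.
$$
\ctd

We say that a unital superalgebra $B$ {\em satisfies} $(CH_n)$ if, for all homogeneous $y_1,\ldots,y_n\in B$,
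$$
s_n(y_1,\ldots,y_n)\in\sum_{j<n}\ \sum_{i_1<\cdots<i_j}F\,s_j(y_{i_1},\ldots,y_{i_j}).
$$
The coefficients may depend on the $y_i$ in any way. This property is inherited by unital subalgebras.

\begin{prop}\label{CH}
Let $J$ be a simple full Jordan superalgebra with centre $F$, and let $S(J)\neq(0)$. Then $J$ satisfies $(CH_n)$ for some $n$.
\end{prop}

\prf
By simplicity $S(J)=J$, so $S_d(J)=J$. Hence one of the multilinear polynomials defining $S_d$ has a nonzero even value $u=f(a_1,\ldots,a_m)$ at homogeneous elements $a_i\in J$. Put $n=2m$, and choose a linear function $\lambda:J\to F$ with $\lambda(u)=1$ and $\lambda(J_{\1})=(0)$.

Let $y_1,\ldots,y_n\in J$ be homogeneous. Let $\Lambda$ be the free associative commutative superalgebra on $\eps_1,\ldots,\eps_n$, where $\eps_i$ has the parity of $y_i$, and let $t$ be a further even variable. In $B=\Lambda[t]\otimes J$ consider the even element $x=\sum_i\eps_iy_i$, the inner ideal $K=BU(t-x)$, and
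$$
\Phi=f\bigl(a_1U(t-x),\ldots,a_mU(t-x)\bigr)\in S_d(K).
$$
Since $U(t-x)=t^2-2tR(x)+U(x)$, the element $\Phi$ is a homogeneous polynomial of degree $n$ in $t,\eps_1,\ldots,\eps_n$ with coefficients in $J$. The coefficient of $t^n$ is $u$.

By Lemma \ref{dense} there is an operator $W\in R\la J\ra$ that sends each of the finitely many coefficients $\varphi$ of $\Phi$ to $\lambda(\varphi)1$. Then
$$
\Phi W=p\cdot1,\qquad p=t^n+p_{n-1}t^{n-1}+\cdots+p_0,
$$
where $p_j\in\Lambda_{\0}$ is homogeneous of degree $n-j$. By \eqref{len} we have $W\in R(J)^d$, so $p\cdot 1\in K$ by Lemma \ref{abs}. Write $p\cdot1=gU(t-x)$ with $g\in B$.

Now pass to Laurent series in $t^{-1}$. There $U(t-x)$ is injective, and $t-x$ has the inverse $\sum_{i\geq0}x^it^{-i-1}$. Hence $g=p\,(t-x)^{-2}$, and so $p\,(t-x)^{-1}=g\,(t-x)$ is a polynomial in $t$. Its coefficient at $t^{-1}$ must vanish, that is,
$$
x^n+p_{n-1}x^{n-1}+\cdots+p_0=0.
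$$
The coefficient of $\eps_1\cdots\eps_n$ in this equality gives $(CH_n)$.
\ctd

\section{Solvable ideals of full superalgebras}

We recall the Tits--Kantor--Koecher construction (see \cite{Kac,CanKac}). A unital Jordan superalgebra $B$ determines a $\Z$-graded Lie superalgebra $L=L_{-1}+L_0+L_1$. Here $L_{\pm1}=B^{\pm}$ are two copies of $B$, $L_0=[L_1,L_{-1}]$, and
$$
[[a^\pm,b^\mp],c^\pm]=\{a,b,c\}^\pm .
$$
Put $e=1^+$, $f=1^-$ and $h=[e,f]$. The eigenvalues of $h$ in an $L$-module are called {\em weights}; the subspace $L_i$ has weight $i$.

Conversely, let $\tilde L\supseteq L$ be a Lie superalgebra that is the sum of its subspaces $\tilde L_i$ of weights $i=-1,0,1$. Then $\tilde L_1$ is a Jordan superalgebra with the product
\begin{equation}\label{prod}
xy=[x,[f,y]].
\end{equation}
It has the unit $e$ and contains $B=L_1$ as a subalgebra.

For an ideal $P$ of $B$, let $\RR(P)$ be the ideal of $R\la B\ra$ generated by $R(P)$.

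\begin{lem}\label{cube}
If $B$ is full and $P$ is an ideal of $B$, then $P\,\RR(P)^{d+1}\subseteq P^3$.
\end{lem}

\prf
Passing to $B/P^3$, we assume that $P^3=(0)$. The idea is to construct an extension of $B$ in which the multiplications by elements of $P$ are replaced by commuting operators, and to apply \eqref{len} to this extension.

\smallskip
{\em Step 1.} Consider the ideal $\p=\p_{-1}+\p_0+\p_1$ of $L$, where
$$
\p_{\pm1}=P^\pm,\qquad \p_0=[\p_1,L_{-1}]+[L_1,\p_{-1}].
$$
Since $\{P,P,P\}=(0)$, we have $[[\p_1,\p_{-1}],\p_{\pm1}]=(0)$. It follows that $\p_1+[\p_1,\p_{-1}]$ and $\p_{-1}+[\p_1,\p_{-1}]$ are abelian ideals of $\p$. Therefore a left-normed commutator of elements of $\p$ satisfies
\begin{equation}\label{two}
[z_0,z_1,\ldots,z_{d+1}]=0\quad\mbox{if two of the $z_i$ lie in $\p_1$, or two lie in $\p_{-1}$.}
\end{equation}

{\em Step 2.} Let $\Pi$ be the direct sum of $d+2$ copies of the $L$-module $\p$. Write $z^{(i)}$ for the element $z\in\p$ in the $i$-th copy, $0\leq i\leq d+1$. The superalgebra $L$ acts by derivations on the supersymmetric algebra $\Sym(\Pi)$. Define a linear map $\mu:\Sym(\Pi)\to\p$ by
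$$
\mu\bigl(z_0^{(0)}z_1^{(1)}\cdots z_{d+1}^{(d+1)}\bigr)=[z_0,z_1,\ldots,z_{d+1}],
$$
and let $\mu$ vanish on the monomials that do not have exactly one factor from each copy. This is a homomorphism of $L$-modules. Hence the ideal
$$
N=\{v\in\Sym(\Pi)\mid \mu(v\,\Sym(\Pi))=(0)\}
$$
is $L$-invariant. It is also graded by the degree of polynomials.

A product of weight vectors of $\Pi$ of total weight at least $2$ has two factors of weight $1$. By \eqref{two} it lies in $N$. The same holds for total weight at most $-2$. Thus the quotient $C=\Sym(\Pi)/N$ has only the weights $-1,0,1$.

\smallskip
{\em Step 3.} Form the Lie superalgebra
$$
\tilde L=(L\ltimes\Pi)\ltimes C,
$$
in which $\Pi$ and $C$ are abelian and $\Pi$ acts on $C$ by multiplication. Its weight one part $\tilde B=B+\Pi_1+C_1$ is a Jordan superalgebra with the same unit as $B$. Therefore $\tilde B$ is full.

Let us see how $\tilde B$ acts on its ideal $C_1$. By \eqref{prod}, multiplication by an element of $B$ preserves the degree, multiplication by an element of $\Pi_1$ raises it by one, and multiplication by an element of $C_1$ is zero. By \eqref{len}, applied to $\tilde B$, {\em no operator from $R\la\tilde B\ra$ raises the degree on $C_1$ by more than $d$.}

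\smallskip
{\em Step 4.} Let $\g\subseteq\p_0$ be the span of the commutators
$$
[[f,q^+],[f,b_1^+],\ldots,[f,b_r^+]],\qquad q\in P,\quad b_j\in B,\quad r\geq0.
$$
By \eqref{prod}, for $z\in\g$ the operator $x\mapsto[x,z^{(i)}]$ on $\tilde B$ is a sum of iterated commutators of multiplications. So it lies in $R\la\tilde B\ra$.

Take homogeneous elements $z_0\in\p_1$ and $z_1,\ldots,z_{d+1}\in\g$. The image of $z_0^{(0)}z_1^{(1)}\cdots z_{d+1}^{(d+1)}$ in $C_1$ has degree $d+2$. It is obtained from the image of $z_0^{(0)}$, which has degree $1$, by an operator from $R\la\tilde B\ra$. By Step 3 it is zero. Applying $\mu$, we get $[z_0,z_1,\ldots,z_{d+1}]=0$.

In other words $P\,\Gamma^{d+1}=(0)$, where $\Gamma\subseteq R\la B\ra$ is the space of operators $x\mapsto[x,z]$, $z\in\g$, on $B=L_1$. This space is spanned by the iterated supercommutators of elements of $R(P)$ with elements of $R(B)$. Hence $\RR(P)=\Gamma R\la B\ra=R\la B\ra\Gamma$, and
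$$
P\,\RR(P)^{d+1}=P\,\Gamma^{d+1}R\la B\ra=(0).
$$
\ctd

\begin{remark}
Some hypothesis on $B$ is needed. In the Jordan double $F+Fv+\mathfrak a+\mathfrak av$ of a Lie algebra $\mathfrak a$ (see \cite{PSh}), the ideal $P=\mathfrak a+\mathfrak av$ has cube zero. But $R(v)R(av)\in\RR(P)$ acts on $\mathfrak a$ as $\pm\,\mathrm{ad}\,a$, which need not be nilpotent.
\end{remark}

\begin{prop}\label{nilp}
Let $E=\bigoplus_{k\geq0}E_k$ be a full Jordan superalgebra with a $\Z$-grading compatible with parity. Suppose that $E$ is generated by $E_0+E_1$ and that the ideal $E_{\geq1}$ is solvable. Then $E_k=(0)$ for all sufficiently large $k$.
\end{prop}

\prf
Fix $k\geq1$, and put $P=E_{\geq k}$ and $k'=(d+2)(dk+1)$. We claim that $E_{\geq k'}\subseteq P^2$.

Let $m\geq k'$. By Lemma \ref{short}, $E_m$ is spanned by elements $1R(w_1)\cdots R(w_r)$, where the $w_i$ have degrees at most $2$ and total degree $m$. Cut the operator $R(w_1)\cdots R(w_r)$ into $d+2$ consecutive blocks, each of degree at least $dk$.

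By \eqref{len}, each block is a combination of products of $d$ multiplications by $\Z$-homogeneous elements, and we may take every product to have the degree of the block. One of the $d$ elements then has degree at least $k$. So each block lies in $\RR(P)$. By Lemma \ref{cube},
$$
E_m\subseteq 1\,\RR(P)^{d+2}\subseteq P\,\RR(P)^{d+1}\subseteq P^3\subseteq P^2,
$$
as claimed.

Iterating the claim, we find that every term of the derived series of $E_{\geq1}$ contains some $E_{\geq k}$. One of these terms is zero.
\ctd

\section{The superalgebra $J$ is locally finite dimensional}

In this section $B$ is a full Jordan superalgebra generated by $1$ and a finite set of homogeneous elements. Let $B(m)$ be the span of $1$ and of the products of at most $m$ generators. The {\em length} $|y|$ of $y\in B$ is the least $m\geq 0$ with $y\in B(m)$. By Lemma \ref{short},
\begin{equation}\label{gen}
B(m)\subseteq 1\,R(B(2))^m.
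\end{equation}

We first show that \eqref{len} increases lengths by at most a constant factor.

\begin{lem}\label{linear}
There is an integer $c$ such that $R(B(2))^\ell\subseteq R(B(c\ell))^d$ for all $\ell\geq1$.
\end{lem}

\prf
Adjoin to $B$ free variables $y_0,\ldots,y_d$ of prescribed parities. The resulting unital Jordan superalgebra is full, and it is graded by the degrees in the $y_i$. By \eqref{len}, the operator $R(y_0)\cdots R(y_d)$ is a linear combination of operators $R(q_1)\cdots R(q_d)$, where each $q_j$ is $1$ or a product of variables and generators of $B$. Taking a homogeneous component, we may assume that each $y_i$ occurs exactly once in every term. There are finitely many choices of parities, so the number of occurrences of generators of $B$ in a term is bounded by a constant $c_0$.

Now substitute homogeneous elements of $B$ for the $y_i$. We see that $R(y_0)\cdots R(y_d)$ is a combination of operators $R(q_1)\cdots R(q_d)$ with homogeneous $q_j\in B$ and $\sum|q_j|\leq c_0+\sum|y_i|$. By induction on $\ell$, starting from $R(1)^d$, the space $R(B(2))^\ell$ lies in the span of such operators with $\sum|q_j|\leq(c_0+2)\ell$. Take $c=c_0+2$.
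\ctd

\begin{prop}\label{finite}
If $B$ satisfies $(CH_n)$, then $\dim_FB<\infty$.
\end{prop}

\prf
We work in the Jordan superalgebra $B^{\N}$ of all sequences $y=(y_\ell)_{\ell\geq1}$ of elements of $B$. Let $\FF_0$ be the subalgebra of sequences with bounded $|y_\ell|$. It contains the constant sequences, which we identify with $B$, and all sequences of scalars. Put
$$
V=\{y\in B^{\N}\mid\ |y_\ell|\leq c\ell\ \mbox{ for all }\ell\}.
$$
Let $\FF_k$ be the span of the products of elements of $\FF_0$ and $V$ with at most $k$ factors from $V$. Every $y\in\FF_k$ satisfies
\begin{equation}\label{bound}
|y_\ell|\leq kc\ell+O(1)\qquad(\ell\to\infty).
\end{equation}

The associated graded superalgebra $E=\bigoplus_{k\geq0}\FF_k/\FF_{k-1}$, where $\FF_{-1}=(0)$, is generated by $E_0+E_1$. It is full, because $B\subseteq E_0$.

Take homogeneous sequences $y^i\in\FF_{k_i}$ with $k_i\geq1$, for $1\leq i\leq n$. Apply $(CH_n)$ in each coordinate. This expresses $s_n(y^1,\ldots,y^n)$ through products of proper subsets of the $y^i$, with coefficients that are sequences of scalars. Hence $s_n(y^1,\ldots,y^n)\in\FF_{k_1+\cdots+k_n-1}$. Thus $E_{\geq1}$ satisfies the identity $s_n=0$, and it is solvable by Theorem \ref{solv}. By Proposition \ref{nilp} there is $k_0$ such that $\FF_k=\FF_{k_0}$ for all $k\geq k_0$. In particular, {\em every product of elements of $V$ lies in $\FF_{k_0}$.}

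Suppose that $B$ is infinite dimensional. Then $B(2m)\neq B(m)$ for all $m\geq1$, since otherwise $B(m)$ would be a subalgebra containing the generators. Fix an integer $k>k_0c$. By \eqref{gen} and Lemma \ref{linear},
$$
B(2k\ell)\subseteq1\,R(B(2))^{2k\ell}\subseteq1\,R(B(c\ell))^{2kd}.
$$
So for each $\ell$ there are $2kd$ elements of $B(c\ell)$ whose left-normed product $y_\ell$ does not lie in $B(k\ell)$. The number $2kd$ does not depend on $\ell$. Hence the sequence $y=(y_\ell)$ is a product of elements of $V$, and $y\in\FF_{k_0}$. Now \eqref{bound} gives $k\ell<|y_\ell|\leq k_0c\ell+O(1)$, which is false for large $\ell$.
\ctd

\noindent{\bf Proof of the Main Proposition.}
The superalgebra $J$ is full, and it satisfies $(CH_n)$ by Proposition \ref{CH}. The inclusion $1\in X(J)$ involves only finitely many homogeneous elements. So any finite subset of $J$ lies in a finitely generated full subalgebra containing $1$. This subalgebra is finite dimensional by Proposition \ref{finite}.
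\ctd

\section{The case $S(J)=(0)$ and the Main Theorem}

\begin{lem}\label{herm}
A simple full $i$-special Jordan superalgebra $J$ is isomorphic to $H(A,*)$ for some unital $*$-simple associative superalgebra $A$.
\end{lem}

\prf
Choose an epimorphism $\varphi:\Sigma\to J$ from a free special Jordan superalgebra. We realize $\Sigma$ inside a free associative superalgebra, with the superinvolution $*$ that fixes the generators. Put $H=T(\Sigma)$, and let $A'$ be the associative subalgebra generated by $H$. By (X2) we have $H=H(A',*)$ and $\varphi(H)=J$.

Let $P\subseteq H\cap\ker\varphi$ be the span of those values of multilinear elements of $T$ in which at least one argument lies in $\ker\varphi$. The ideal $Q$ of $A'$ generated by $P$ is $*$-invariant. Its symmetric elements are combinations of elements $w+w^*$, where $w$ is a product of values of $T$, one of them of the kind just described. By (X2), each $w+w^*$ lies in $P$. Hence $Q\cap H=P$.

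Put $A''=A'/Q$ and $H''=H(A'',*)=H/P$. Then $\varphi$ induces an epimorphism $H''\to J$. Its kernel $I$ satisfies $I\circ H''=(0)$, since $H\circ\ker\varphi\subseteq P$. Let $a\in H''$ be an even preimage of $1$. Then $a^2-a\in I$, so $a^3=a^2$, and $e=a^2$ is an idempotent mapping to $1$. The superalgebra $H(eA''e,*)=H''U(e)$ maps onto $J$. The kernel of this map is $IU(e)=(0)$.

Finally, let $A$ be the quotient of the unital superalgebra $eA''e$ by a maximal $*$-invariant ideal. Then $H(A,*)$ is a nonzero homomorphic image of $H(eA''e,*)\cong J$, hence is isomorphic to $J$.
\ctd

The next lemma serves only to match the condition on $A_{\0}$ in type I.

\begin{lem}\label{comm}
In Lemma \ref{herm}, suppose that $J_{\1}\neq(0)$ and $A_{\0}$ is commutative. Then $J$ is a form of $D_t$ or of a superalgebra of a superform.
\end{lem}

\prf
The nonzero $*$-invariant ideal $A_{\1}A_{\1}+A_{\1}$ contains $1$. Write $1=\sum x_iy_i$ with $x_i,y_i$ odd. Then $A=A_{\0}+\sum x_iA_{\0}$ is a finite module over a commutative ring, so $A$ is a $PI$-algebra. Being $*$-simple, it is a direct sum of at most four simple algebras. By Kaplansky's theorem, $A$ is finite dimensional over the field of its even symmetric central elements. Hence $J$ is finite dimensional over its centre $Z$.

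The even part of $J\otimes_Z\overline Z$ is associative. The unital superalgebras in Theorem \ref{kac} with associative even part and nonzero odd part are, up to isomorphism, among the $D_t$ and the superalgebras of superforms.
\ctd

\noindent{\bf Proof of the Main Theorem.}
Since $J\notin Var$, the superalgebra $J$ is full. If $S(J)=(0)$, we apply Lemmas \ref{herm} and \ref{comm}.

Let $S(J)\neq(0)$, so that $1\in S(J)$. By Lemma \ref{dense} we may replace $J$ by $J\otimes_Z\overline Z$, and thus assume that the centre of $J$ is an algebraically closed field $F$. By Theorem \ref{kac}, it is enough to show that $\dim_FJ\leq27$.

Suppose that $y_1,\ldots,y_{28}\in J$ are homogeneous and linearly independent. By Lemma \ref{dense} there are operators $W_i\in R\la J\ra$ with $y_jW_i=\delta_{ij}1$. By the Main Proposition, there is a finite dimensional subalgebra $B$ that contains $1$, the $y_j$, and the elements occurring in the $W_i$, and for which $1\in S(B)$.

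Let $\bar B$ be a simple quotient of $B$. It is not $i$-special, because $1\in S(\bar B)$. By Theorem \ref{kac}, it is the Albert algebra or $K_{10}$, so $\dim_F\bar B\leq27$. But the equalities $y_jW_i=\delta_{ij}1$ hold in $\bar B$, so the images of $y_1,\ldots,y_{28}$ are linearly independent. This contradiction completes the proof.
\ctd

\end{document}
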